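\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Cov}{Cov}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}[remark]{Definition}

\title[Independent edge times in the uncover process]{Independent edge times
in the uncover process for random labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   When the vertices of a uniformly random labeled tree are uncovered in
   increasing order, the rescaled number of uncovered edges converges to a
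   Gaussian process with covariance $s^2(1-t)$ for $s\le t$. We give a short
   proof of this theorem of Hackl, Panholzer and Wagner. First, a classical
   bijection shows that the edges, indexed by their endpoints farther from
   vertex~$1$, are uncovered at independent times. The linearly interpolated
   edge count is therefore a sum of independent monotone functions. The
   theorem then follows from the central limit theorem for bounded summands
   and one fourth moment estimate.
\end{abstract}

\maketitle

\section{Introduction}

We study a uniformly random tree on the vertices $1,\dots,n$ that is revealed
in $n$ steps: vertex $j$ is uncovered in step $j$, and an edge is uncovered as
soon as both of its endpoints are. Hackl, Panholzer and Wagner~\cite{HPW}
introduced this \emph{uncover process}, a vertex counterpart of the
edge-by-edge construction related to the additive coalescent~\cite{Pitman}.
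Their main result \cite[Theorem~3]{HPW} is a functional limit theorem for the
number of uncovered edges, and our purpose is to give a simpler proof of it.
Their results on cluster sizes are not discussed here.

We know of two earlier proofs. The original one specializes a weighted
enumeration formula for trees~\cite{MR,RW} to a multivariate generating
function for the increments of the edge count. Finite-dimensional limits are
obtained from sums of multinomial vectors and then transferred to the
interpolated process. Tightness comes from a fourth moment bound, proved in
three cases according to the position of the time points relative to the grid.
A martingale and a maximal inequality are developed along the way. The second
proof is due to Janson~\cite{Janson}, whose theorem covers far more general
graphs. He uncovers the vertices at random times, applies a limit theorem for
continuous-time martingales, returns to fixed times, and verifies conditions
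on the vertex degrees of the random tree.

The proof below rests on one fact: if the tree is rooted at $1$, then the edges
from the vertices $2,\dots,n$ to their parents are uncovered at independent
times. This is read off from the bijection of E\u{g}ecio\u{g}lu and
Remmel~\cite{ER}, a relative of Joyal's proof of Cayley's formula~\cite{Joyal}.
The bijection and its weight-preserving property are theirs, and we include
the short argument. For another probabilistic use of bijections between trees
and mappings, see Heilman~\cite{Heilman}. The closest precursor of our approach
is in \cite[Section~2.1]{HPW}, where it is observed that the generating function
factors as if there were $n-2$ independent edge increments, and a recursion for
the edge count is deduced. Those increments have the same laws as our times
$M_2,\dots,M_{n-1}$.

The simplification comes from using the independent times throughout, and from
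interpolating each edge separately. The process in the theorem is then exactly
a sum of independent functions with values in $[0,1]$. Its covariance is
immediate, and the two conditions for weak convergence (the same standard ones
as in~\cite{HPW}) take a few lines each. No enumeration formula, generating
function, martingale, time change or case distinction is needed.

\subparagraph{Overview.} In Section~\ref{sec:edges} we determine the joint law
of the edge times (Theorem~\ref{thm:times}). The limit theorem,
Theorem~\ref{thm:limit}, is stated and proved in Section~\ref{sec:process}.

\subparagraph{Notation.} We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$.
The indicator of an event $A$ is $\ind{A}$, and $\V$ stands for the variance.
The space $C([0,1])$ carries the supremum norm. Limits are taken as
$n\to\infty$ unless stated otherwise.

\section{The times at which edges are uncovered}\label{sec:edges}

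We first attach a time to every edge.

\begin{definition}
   Let $T$ be a tree on $[n]$. For $2\le i\le n$, let $p(i)$ be the neighbor
   of $i$ on the path from $i$ to $1$. The edges of $T$ are the $n-1$ pairs
   $\{i,p(i)\}$, and we call $M_i\coloneqq\max(i,p(i))$ the \emph{time} of the
   edge $\{i,p(i)\}$.
\end{definition}

For a uniformly random tree on $[n]$ and $0\le j\le n$, let $K_j^{(n)}$ be the
number of edges with both endpoints in $[j]$. Thus
\begin{equation}\label{eq:sum}
   K_j^{(n)}=\sum_{i=2}^n\ind{M_i\le j}.
\end{equation}

\begin{theorem}\label{thm:times}
   In a uniformly random tree on $[n]$, the times $M_2,\dots,M_n$ are
   independent, and $\P(M_i\le j)=\frac jn\,\ind{i\le j}$ for
   $0\le j\le n$. For $0\le j\le k\le n$, we have
   \begin{equation}\label{eq:moments}
      \E K_j^{(n)}=\frac{j(j-1)}{n}
      \qquad\text{and}\qquad
      \Cov\bigl(K_j^{(n)},K_k^{(n)}\bigr)=\frac{j(j-1)(n-k)}{n^2}.
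   \end{equation}
\end{theorem}

The reason is that $p$ can be replaced by a random mapping without changing
any of the times.

\begin{lemma}[E\u{g}ecio\u{g}lu and Remmel~\cite{ER}]\label{lem:bijection}
   There is a bijection $T\mapsto f$ from the trees on $[n]$ to the maps
   $f\colon[n]\to[n]$ with $f(1)=1$ and $f(n)=n$ such that
   \begin{equation}\label{eq:max}
      \max(i,p(i))=\max(i,f(i))\qquad\text{for } 2\le i\le n.
   \end{equation}
\end{lemma}
\begin{proof}
   List the vertices on the path from $1$ to $n$ in $T$, and call one of them a
   \emph{record} if it exceeds all earlier ones. Cut the list in front of every
   record. Each of the resulting blocks begins with its largest element, the
   first block is $(1)$, and the last is $(n)$. For a record $m$, let $f(m)$ be
   the last vertex of its block. For every other vertex $v$ of $T$, let
   $f(v)=p(v)$. Then $f$ fixes $1$ and $n$. Moreover, \eqref{eq:max} holds
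   because a record $m>1$ satisfies both $p(m)<m$ and $f(m)\le m$.

   Each block, read from right to left, is a cycle of $f$. There are no other
   cycles, since iterating $f$ takes every vertex to the path. This tells us
   how to invert the construction. Given any map $f$ fixing $1$ and $n$, write
   each cycle against the direction of $f$, starting with its largest element,
   and concatenate the cycles in increasing order of these elements. The list
   obtained runs from $1$ to $n$, and its records are exactly the cycle maxima.
   Join consecutive entries of the list, and join every vertex $v$ outside the
   list to $f(v)$. The resulting graph is connected and has $n-1$ edges, so it
   is a tree. Its path from $1$ to $n$ is our list, and the blocks are the
   cycles of $f$. Hence the two constructions are inverse to each other.
\end{proof}

\begin{remark}
   For example, let $T$ consist of the path $1,5,2,4,7,3,9$ and the edges
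   $\{2,6\}$ and $\{6,8\}$. The blocks are $(1)$, $(5,2,4)$, $(7,3)$, $(9)$.
   Passing from $p$ to $f$ changes the values at $5,7,9$ from $1,4,3$ to
   $4,3,9$, and the times $M_5,M_7,M_9$ remain $5,7,9$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
   If $T$ is uniformly random, then by Lemma~\ref{lem:bijection} the values
   $f(2),\dots,f(n-1)$ are independent and uniform on $[n]$. Since
   $M_i=\max(i,f(i))$, and in particular $M_n=n$, the first statement follows.
   For $2\le i\le j\le k$, the indicator $\ind{M_i\le j}$ has mean $\frac jn$,
   and its covariance with $\ind{M_i\le k}$ is $\frac jn(1-\frac kn)$. For
   $i>j$ it vanishes. Summing over $i$ in~\eqref{eq:sum}
   gives~\eqref{eq:moments}.
\end{proof}

\subsection{The limit of the edge count}\label{sec:process}

Let $(\tilde K_t^{(n)})_{t\in[0,1]}$ be the process that equals $K_j^{(n)}$ at
$t=j/n$ and is linear between consecutive points of this grid. Let
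$(W(u))_{u\ge0}$ be a standard Wiener process.

\begin{theorem}[{Hackl, Panholzer and Wagner \cite[Theorem~3]{HPW}}]
\label{thm:limit}
   The processes
   \[
      Z^{(n)}(t)\coloneqq\frac{\tilde K_t^{(n)}-t^2n}{\sqrt n},
      \qquad t\in[0,1],
   \]
   converge weakly in $C([0,1])$ to the process given by $Z^\infty(1)=0$ and
   \[
      Z^\infty(t)=(1-t)\,W\bigl(t^2/(1-t)\bigr),\qquad 0\le t<1.
   \]
   For $0\le s\le t\le1$, the limit satisfies
   \[
      \E Z^\infty(t)=0,\qquad \V Z^\infty(t)=t^2(1-t),\qquad
      \Cov\bigl(Z^\infty(s),Z^\infty(t)\bigr)=s^2(1-t).
   \]
\end{theorem}

\begin{remark}
   The bijection also explains why the limit is not a Brownian bridge. For
   $j<n$, the variable $K_j^{(n)}$ counts the values among $f(2),\dots,f(j)$
   that are at most $j$. This is an empirical distribution function in which
   the sample grows together with the threshold, that is, the diagonal of a
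   sequential empirical process (see \cite[Section~2.12]{VW}). The covariance
   $s(1-t)$ of the bridge is multiplied by the fraction $s$ of the sample that
   is present at both times. The theory of such processes is not used below.
\end{remark}

Apart from the Cram\'er--Wold device \cite[Theorem~29.4]{Billingsley}, we rely
on two textbook results.
\begin{itemize}
   \item \emph{The central limit theorem for bounded summands.} Let $S_n$ be a
   finite sum of independent centered random variables, each at most
   $\varepsilon_n$ in absolute value. If $\varepsilon_n\to0$ and
   $\V S_n\to\sigma^2<\infty$, then $S_n$ converges in distribution to
   $\mathcal N(0,\sigma^2)$. This is a special case of Lindeberg's theorem
   \cite[Theorem~27.2]{Billingsley} if $\sigma>0$, and follows from
   Chebyshev's inequality if $\sigma=0$.
   \item \emph{Kolmogorov's criterion} \cite[Theorems~21.38 and~21.42]{Klenke}.
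   Let $X^{(n)}$ and $X$ be continuous processes on $[0,1]$ with
   $X^{(n)}(0)=0$. Suppose that the finite-dimensional distributions of
   $X^{(n)}$ converge to those of $X$, and that
   $\E\abs{X^{(n)}(t)-X^{(n)}(s)}^4\le C\abs{t-s}^2$ for a constant $C$ and all
   $n,s,t$. Then $X^{(n)}$ converges weakly to $X$ in $C([0,1])$.
\end{itemize}

Interpolating~\eqref{eq:sum} term by term gives
\[
   \tilde K_t^{(n)}=\sum_{i=2}^n H_i(t),\qquad
   H_i(t)\coloneqq\min\bigl(1,\max(0,nt-M_i+1)\bigr).
\]
The function $H_i$ rises from $0$ to $1$ with slope $n$ on the interval
$[(M_i-1)/n,M_i/n]$ and is constant on either side. By Theorem~\ref{thm:times},
the functions $H_2,\dots,H_n$ are independent.

Put $\mu(t)\coloneqq\E\tilde K_t^{(n)}$. If $nt=j+\eta$ with an integer
$0\le j<n$ and $0\le\eta\le1$, then~\eqref{eq:moments} yields
$\mu(t)=(j(j-1)+2j\eta)/n=t^2n-(j+\eta^2)/n$. In particular, $\mu$ has slope
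$2j$ between $j/n$ and $(j+1)/n$. Hence
\begin{equation}\label{eq:mean}
   \abs{\mu(t)-t^2n}\le1
   \qquad\text{and}\qquad
   \mu(t)-\mu(s)\le2n(t-s)\quad\text{for } s\le t.
\end{equation}
We apply Kolmogorov's criterion to the centered process
\begin{equation}\label{eq:X}
   X^{(n)}(t)\coloneqq\frac{\tilde K_t^{(n)}-\mu(t)}{\sqrt n}
   =\frac1{\sqrt n}\sum_{i=2}^n\bigl(H_i(t)-\E H_i(t)\bigr),
\end{equation}
beginning with its finite-dimensional distributions.

\begin{lemma}\label{lem:fidi}
   For any $t_1,\dots,t_r\in[0,1]$, the vector
   $(X^{(n)}(t_1),\dots,X^{(n)}(t_r))$ converges in distribution to a centered
   Gaussian vector with covariances $\gamma(t_a,t_b)$, where
   $\gamma(s,t)\coloneqq\min(s,t)^2\,(1-\max(s,t))$.
\end{lemma}
\begin{proof}
   By~\eqref{eq:moments}, the covariance of $X^{(n)}(j/n)$ and $X^{(n)}(k/n)$
   is within $1/n$ of $\gamma(j/n,k/n)$. The covariance of $X^{(n)}(s)$ and
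   $X^{(n)}(t)$ is a convex combination of such values with $\abs{j-sn}<1$ and
   $\abs{k-tn}<1$. As $\gamma$ is continuous, it tends to $\gamma(s,t)$.

   Now fix real numbers $c_1,\dots,c_r$. By~\eqref{eq:X}, the variable
   $\sum_a c_aX^{(n)}(t_a)$ is a sum of independent centered variables, each
   bounded by $n^{-1/2}\sum_a\abs{c_a}$. Its variance tends to
   $\sum_{a,b}c_ac_b\gamma(t_a,t_b)$. The central limit theorem and the
   Cram\'er--Wold device give the claim.
\end{proof}

The moment bound follows from the same sum, for all pairs of time points at
once.

\begin{lemma}\label{lem:fourth}
   For all $n\ge2$ and $0\le s\le t\le1$, we have
   \[
      \E\abs{X^{(n)}(t)-X^{(n)}(s)}^4\le14\,(t-s)^2.
   \]
\end{lemma}
\begin{proof}
   Set $\delta=n(t-s)$, $D_i=H_i(t)-H_i(s)$ and $Y_i=D_i-\E D_i$. Both $D_i$
   and its mean lie in $[0,\min(1,\delta)]$, so
   $Y_i^2\le\min(1,\delta)^2\le\delta$. Moreover, by~\eqref{eq:mean},
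   \[
      \sum_i\E Y_i^2\le\sum_i\E D_i^2\le\sum_i\E D_i=\mu(t)-\mu(s)\le2\delta.
   \]
   The $Y_i$ are independent and centered, and therefore
   \[
      \E\Bigl(\sum_iY_i\Bigr)^4
      \le\sum_i\E Y_i^4+3\Bigl(\sum_i\E Y_i^2\Bigr)^2
      \le\delta\cdot2\delta+3(2\delta)^2=14\delta^2.
   \]
   Dividing by $n^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
   The process $Z^\infty$ is centered and Gaussian. Since $t^2/(1-t)$ is
   increasing, its covariance for $s\le t<1$ is
   \[
      (1-s)(1-t)\,\frac{s^2}{1-s}=s^2(1-t)=\gamma(s,t),
   \]
   and for $t=1$ both the covariance and $\gamma$ vanish. This gives the stated
   moments. The paths are almost surely continuous, including at $t=1$: with
   $u=t^2/(1-t)$ we have $Z^\infty(t)=t^2\,W(u)/u$, and $W(u)/u\to0$ almost
   surely as $u\to\infty$.

   As $X^{(n)}(0)=0$, Lemmas~\ref{lem:fidi} and~\ref{lem:fourth} and
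   Kolmogorov's criterion show that $X^{(n)}$ converges weakly to $Z^\infty$ in
   $C([0,1])$. By~\eqref{eq:mean}, the difference $Z^{(n)}-X^{(n)}$ is a
   deterministic function of supremum norm at most $n^{-1/2}$. Hence $Z^{(n)}$
   has the same limit.
\end{proof}

\end{document}
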